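\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Stochastic Galerkin approximation of lognormal diffusion problems:\\
A sharp threshold for mean-square convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paper concerns the standard stochastic Galerkin method for the diffusion
equation with a lognormal coefficient and a deterministic load. The method is
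known to converge in the energy norm, which does not control second moments. We
find the threshold for its convergence in mean square. Let $\sigma^2$ bound the
point-wise variance of the logarithm of the coefficient, and let
$r^2\le\sigma^2$ bound this variance after a spatially constant Gaussian
variable is subtracted. If $\sigma r<\pi/2$, and in particular if
$\sigma^2<\pi/2$, the mean-square error is bounded by every power
$\theta<1-2\sigma r/\pi$ of the best approximation error in the energy norm.
This holds for all downward closed polynomial spaces, all conforming spatial
discretizations, and any number of random variables. The exponent cannot be
increased. Whenever $\sigma r>\pi/2$, there is a problem with three layers and
two random variables for which the computed variances are unbounded. Discarding
the chaos coefficients of high degree restores convergence. Our main tool is a
local comparison of bilinear forms that originates in the analysis of
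preconditioners.
\end{abstract}

\section{Introduction}\label{sec:intro}

Diffusion with a lognormal coefficient is a basic model of uncertainty
quantification, used for instance for flow in porous media. The stochastic
Galerkin method approximates its solution by a Hermite polynomial in the
underlying Gaussian variables \cite{GS91,MK05}. Means and variances are then
read off from the coefficients of this polynomial. For diffusion coefficients
bounded from above and from below, C\'ea's lemma gives quasi-optimality in the
mean-square norm \cite{BTZ04}. A lognormal coefficient has neither bound. The
Galerkin solutions still converge in the energy norm, and hence in $L^q$ with
respect to the random variables for every $q<2$; see \cite{GaS09,Git10}. This
leaves out $q=2$, the case on which the computed variances depend.

Mugler and Starkloff \cite{MS13}, in a setting that admits random loads, showed
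that convergence can fail for $q=2$ even with a lognormal coefficient, and they
proposed weighted test functions. Another remedy is to pose the discrete problem
with a stronger Gaussian measure \cite{Git10,HS14}, as is done in the adaptive
algorithms of \cite{EMPS20,EH23}. Both remedies change the linear system. The
mean-square rates of \cite{BCDM17} concern truncations of the exact Hermite
expansion, and not the Galerkin solution. To our knowledge, it has remained open
for which lognormal coefficients the unmodified method with a deterministic load
converges in mean square.

Here we give a sharp answer in terms of the two local quantities $\sigma$ and
$r$ of Assumption~\ref{ass}. For $\sigma r<\pi/2$ the method converges for every
exhausting sequence of downward closed index sets, with an error estimate that
is independent of the spatial discretization and of the number of random
variables (Theorem~\ref{th:main}). For $\sigma r>\pi/2$ it can diverge
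(Theorem~\ref{th:div}). If only the variance of the logarithm of the coefficient
is prescribed, its critical value is therefore $\pi/2$.

The approach is based on an idea of Kub\'inov\'a and Pultarov\'a
\cite[Section~3]{KP20}, who bounded the spectra of preconditioned stochastic
Galerkin matrices for affine coefficients. They split the operator over
subdomains and compare, on each of them, two matrices that act only on the
polynomials. The worst local constant is then a global one. We apply this
splitting to a nonsymmetric form, obtained by multiplying the test functions by
a weight that grows with the polynomial degree. The use of such weights goes
back to Combes and Thomas \cite{CT73}. Point-wise conditions on the expansion of
the coefficient also underlie \cite{BCDM17}, and spectral bounds for stochastic
Galerkin matrices with lognormal data can be found in \cite{PU10}.

Section~\ref{sec:problem} introduces the method and writes its energy inner
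product in a local form. Section~\ref{sec:coerc} proves the coercivity of the
weighted forms. In Section~\ref{sec:conv} we deduce the convergence results,
construct the divergent problems, and describe a post-processing step that
removes the divergence. The section ends with an evaluation of the bounds for
some typical fields.

In what follows, $|\cdot|$ is the Euclidean norm of a vector or a sequence, and
$|\nu|=\sum_k\nu_k$ for a multi-index $\nu$. The symbol $\|\cdot\|$ without a
subscript is the operator norm. The value of the constant $C$ may change from
line to line.

\section{Lognormal stochastic Galerkin problems}\label{sec:problem}

Let $D\subset\R^d$ be a bounded domain. Let $V$ be a closed subspace of
$H_0^1(D)$, for example the whole space or a finite-element space. Let
$y=(y_1,y_2,\dots)$ consist of $K\le\infty$ independent standard normal
variables with joint law $\gamma$. The coefficient is
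\begin{equation}\label{eq:a}
a(x,y)=a_0(x)\exp\big(b(x)\cdot y\big),\qquad b(x)=(b_1(x),b_2(x),\dots),
\end{equation}
where $a_0>0$ and $a_0,1/a_0\in L^\infty(D)$. We equip $V$ with the norm
$\|v\|_V^2=\int_Da_0|\nabla v|^2\dd x$. For a deterministic load $f\in V'$, the
solution $u(y)\in V$ satisfies
\begin{equation}\label{eq:pde}
\int_Da(x,y)\nabla u(x,y)\cdot\nabla v(x)\dd x=f(v)\qquad\text{for all }v\in V.
\end{equation}

\begin{assumption}\label{ass}
There are numbers $0<r\le\sigma$ and a vector $\bar b$ such that
\begin{equation}\label{eq:ass}
|b(x)|\le\sigma\quad\text{and}\quad|b(x)-\bar b|\le r
\qquad\text{for a.a. }x\in D.
\end{equation}
Moreover, $X=\|b\cdot y\|_{L^\infty(D)}$ satisfies $\E e^{tX}<\infty$ for all
$t>0$.
\end{assumption}

The number $|b(x)|^2$ is the variance of $\log a(x,\cdot)$, and the choice
$\bar b=0$, $r=\sigma$ is always possible. The condition on $X$ is automatic for
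$K<\infty$. For fields with bounded paths it follows from Fernique's theorem. It
gives $u\in L^q(\gamma;V)$ for all $q<\infty$, because
$\|u(y)\|_V\le e^X\|f\|_{V'}$. None of our estimates depends on the size of $X$.

We write
\[
A(v,w)=\E\int_Da\,\nabla v\cdot\nabla w\dd x,\qquad F(v)=\E f(v),
\]
and we distinguish the \emph{energy norm} $\|v\|_A=A(v,v)^{1/2}$ from the
\emph{mean-square norm} $\|v\|_0=(\E\|v\|_V^2)^{1/2}$.

\subsection{Approximation spaces and Galerkin solutions}

Let $h_n$ be the orthonormal Hermite polynomials for the standard normal law.
For a finitely supported multi-index $\nu$, put
$h_\nu(y)=\prod_kh_{\nu_k}(y_k)$, and let $\PP$ be the span of all $h_\nu$. By an
\emph{index set} we mean a finite nonempty set $\Lambda$ of multi-indices that is
downward closed, i.e., $\mu\le\nu\in\Lambda$ implies $\mu\in\Lambda$. The space
$P_\Lambda=\operatorname{span}\{h_\nu:\nu\in\Lambda\}$ is also spanned by the
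monomials $y^\nu$, $\nu\in\Lambda$. Hence it is invariant under translations of
$y$. Tensor product, complete, and the usual sparse polynomial spaces are of
this form.

The Galerkin solution $u_\Lambda\in V\otimes P_\Lambda$ is defined by
\begin{equation}\label{eq:gal}
A(u_\Lambda,v)=F(v)\qquad\text{for all }v\in V\otimes P_\Lambda.
\end{equation}
It exists by Lemma~\ref{lem:norms} below, and it is the best approximation of
$u$ in the energy norm. For $K<\infty$ and $\Lambda=\{|\nu|\le p\}$ we write
$P_p$ and $u_p$.

A sequence $\Lambda_j$ is \emph{exhausting} if every multi-index belongs to all
but finitely many of its members. Polynomials are dense in $L^4(\gamma;V)$, and
$\|v\|_A^2\le\|e^X\|_{L^2(\gamma)}\|v\|^2_{L^4(\gamma;V)}$. Therefore
\begin{equation}\label{eq:energyconv}
\|u-u_{\Lambda_j}\|_A\to0\qquad\text{for every exhausting sequence.}
\end{equation}

\begin{example}\label{ex:scalar}
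Let $D=(0,2)$, $a_0=1$, $K=1$, and let $V$ be spanned by the hat function with
its node at $x=1$. Take $b=\beta_1$ on $(0,1)$ and $b=\beta_2\neq\beta_1$ on
$(1,2)$. After a normalization of $f$,
\[
A(v,w)=\E\big[(e^{\beta_1y}+e^{\beta_2y})vw\big],\qquad F(v)=\E v,\qquad
u=\frac1{e^{\beta_1y}+e^{\beta_2y}}.
\]
We may take $r=|\beta_1-\beta_2|/2$. The solution has poles at
$y=\pm i\pi/(2r)$.
\end{example}

\subsection{Local form of the energy inner product}

Let $\langle\cdot,\cdot\rangle_\gamma$ and $\|\cdot\|_\gamma$ be the inner product
and the norm of $L^2(\gamma)$. Operators on $\PP$ are applied to vector-valued
polynomials component-wise. Let $\Pi_n$ be the orthogonal projector onto the
closed span of $\{h_\nu:|\nu|=n\}$, and let $\N=\sum_nn\Pi_n$. For a vector
$\beta$, we define on $\PP$
\[
\partial_\beta=\sum_k\beta_k\frac{\partial}{\partial y_k},\qquad
T_\beta=e^{\partial_\beta},\qquad\text{so that}\quad(T_\beta g)(y)=g(y+\beta).
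\]
Since $h_n'=\sqrt n\,h_{n-1}$, the operator $\partial_\beta$ maps the range of
$\Pi_n$ into that of $\Pi_{n-1}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:der}
\|\partial_\beta\Pi_ng\|_\gamma\le|\beta|\sqrt n\,\|\Pi_ng\|_\gamma .
\end{equation}
Summing the exponential series we obtain, also for complex $\beta$,
\begin{equation}\label{eq:shift}
\|T_\beta g\|_\gamma\le e^{|\beta|\sqrt p}\,\|g\|_\gamma
\qquad\text{if $g$ has total degree at most $p$.}
\end{equation}

Completing the square in the Gaussian density gives
$\E[e^{\beta\cdot y}g]=e^{|\beta|^2/2}\,\E[T_\beta g]$. Hence, for
$v,w\in V\otimes\PP$,
\begin{equation}\label{eq:local}
A(v,w)=\int_D\big\langle T_{b(x)}\nabla v(x),T_{b(x)}\nabla w(x)
\big\rangle_\gamma\dd m(x),\qquad \dd m=a_0e^{|b|^2/2}\dd x .
\end{equation}
This is the analogue of the element-wise splitting in \cite{KP20}. Each point
$x$ has its own orthogonal polynomials $h_\nu(y-b(x))$. We measure the part of
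$v$ of degree $n$ in these local bases by
\[
W_n(v)^2=\int_D\|\Pi_nT_{b(x)}\nabla v(x)\|_\gamma^2\dd m(x).
\]

\begin{lemma}\label{lem:norms}
Every $v\in V\otimes\PP$ satisfies
\begin{equation}\label{eq:Wn}
\|v\|_A^2=\sum_nW_n(v)^2,\qquad\|v\|_0\le\sum_ne^{\sigma\sqrt n}\,W_n(v).
\end{equation}
If $v$ has total degree at most $p$, then
\begin{equation}\label{eq:equiv}
e^{-\sigma\sqrt p}\,\|v\|_0\le\|v\|_A\le e^{\sigma^2/4+\sigma\sqrt p}\,\|v\|_0 .
\end{equation}
\end{lemma}

\begin{proof}
The identity in \eqref{eq:Wn} follows from \eqref{eq:local}. For the inequality,
write $\nabla v=\sum_nT_{-b}\Pi_nT_b\nabla v$ and use the triangle inequality,
\eqref{eq:shift}, and $a_0\dd x\le\dd m$. To get \eqref{eq:equiv}, apply
\eqref{eq:shift} with $\beta=\pm b(x)$ at each point and integrate.
\end{proof}

By \eqref{eq:Wn}, we can control the mean-square norm of $u_\Lambda$ if
$W_n(u_\Lambda)$ decays faster than $e^{-\sigma\sqrt n}$, uniformly in $\Lambda$.
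The next section provides such a decay.

\section{Proving coercivity of weighted forms on $V\otimes\PP$}\label{sec:coerc}

Fix $0<\rho<\pi/(2r)$ and an integer $n_0\ge1$. Define
\[
g_+(\xi)=\frac{\rho}{2\sqrt\xi},\qquad g_-(\xi)=\frac{\rho}{2\sqrt\xi+\rho},
\qquad\omega(0)=1,\qquad\omega(n+1)=\big(1+g_+(n+n_0)\big)\,\omega(n).
\]
Then $1/(1+g_+)=1-g_-$. From $t-t^2/2\le\log(1+t)\le t$ we get
\begin{equation}\label{eq:omega}
\log\omega(n)=\rho\sqrt n+O(\log(n+2)),
\end{equation}
where the implied constant depends only on $\rho$ and $n_0$. We put
\[
\Omega=\omega(\N),\qquad M=T_{-\bar b}\,\Omega^2\,T_{\bar b},\qquad
\|v\|_\pm^2=\sum_n\omega(n)^{\pm2}\,W_n(v)^2 .
\]
The operators $M$ and $M^{-1}$ do not depend on $x$, and they map every space
$P_\Lambda$ into itself. Consequently, $M^{\pm1}v$ is an admissible test function
in \eqref{eq:gal} whenever $v$ is.

\begin{theorem}\label{th:coerc}
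There are $n_0$ and $c>0$, depending only on $\rho$ and $r$, and a constant $C_F$,
depending only on $\rho$, $r$ and $\sigma$, such that all $v\in V\otimes\PP$
satisfy
\begin{gather}
A(v,Mv)\ge c\,\|v\|_+^2,\qquad A(v,M^{-1}v)\ge c\,\|v\|_-^2,\label{eq:coerc}\\
\|Mv\|_-\le6\,\|v\|_+,\qquad|F(v)|\le C_F\|f\|_{V'}\|v\|_-.\label{eq:cont}
\end{gather}
\end{theorem}

We need two lemmas about matrices. The first is a form of von Neumann's
inequality \cite{vN51}, and we include its standard proof.

\begin{lemma}\label{lem:vn}
Let $R$ be a real nilpotent matrix with $\|R\|\le t$, where $0<t<\pi/2$. Then
$w^Te^Rw\ge e^{-t}\cos t\;|w|^2$ for all real $w$.
\end{lemma}

\begin{proof}
Put $S=e^{-i\phi}R/t$ and
\[
H(\phi)=(I-S)^{-1}+(I-S^*)^{-1}-I=(I-S)^{-1}(I-SS^*)(I-S^*)^{-1}.
\]
The second expression shows that $H(\phi)$ is positive semidefinite. Expanding
the first in powers of $S$ and $S^*$ gives
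\[
\frac1{2\pi}\int_0^{2\pi}H(\phi)\dd\phi=I,\qquad
\frac1{2\pi}\int_0^{2\pi}\exp(te^{i\phi})H(\phi)\dd\phi=e^R .
\]
The claim follows because
$\operatorname{Re}\exp(te^{i\phi})\ge e^{-t}\cos t$.
\end{proof}

The second lemma is the local estimate. We regard its operators as matrices in
the Hermite basis of the polynomials of bounded total degree in finitely many
variables. The estimate is uniform in the degree and in the number of variables.

\begin{lemma}\label{lem:Z}
Let $c_1=\frac12e^{-\rho r}\cos(\rho r)$. There is $n_0$, depending only on $\rho$
and $r$, such that for all $|\beta|\le r$ the matrix
\[
Z_\beta=\Omega^{-1}T_\beta\,\Omega^2\,T_{-\beta}\,\Omega^{-1}
\]
satisfies $\|Z_\beta\|\le6$ and
$\langle Z_\beta w,w\rangle_\gamma\ge c_1\|w\|_\gamma^2$ for all $w$.
\end{lemma}

\begin{proof}
Let $B=\partial_\beta$ and $R_\pm=g_\pm(\N+n_0)B$. Since $B$ lowers the degree
by one, we have $Bg(\N)=g(\N+1)B$ for every function $g$. Therefore
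\[
\Omega^{-1}B\Omega=B+R_+,\qquad\Omega B\Omega^{-1}=B-R_-,\qquad
Z_\beta=e^{B+R_+}\,e^{-(B-R_-)}.
\]
By \eqref{eq:der} and the identity $g_+-g_-=g_+g_-$,
\begin{equation}\label{eq:R}
\|R_+\|\le\frac{\rho r}2<1,\qquad
\|R_+-R_-\|\le\frac{\rho r}2\cdot\frac\rho{2\sqrt{n_0}}.
\end{equation}
The norm of $B$ grows with the degree. We will show that $B$ nevertheless almost
commutes with $R_\pm$, so that $Z_\beta$ is close to $e^{2R_+}$.

Let $\Delta g(\xi)=g(\xi+1)-g(\xi)$. The commutator of $B$ with $g(\N)B^k$ is
$(\Delta g)(\N)B^{k+1}$. Hence
\begin{equation}\label{eq:ad}
R_\pm(t):=e^{tB}R_\pm e^{-tB}
=\sum_{j\ge0}\frac{t^j}{j!}\,(\Delta^jg_\pm)(\N+n_0)\,B^{j+1},
\end{equation}
where the sum is finite. For $q\ge0$ and $\xi>0$ we have
\[
\frac1{\sqrt\xi+q}=\frac1\pi\int_0^\infty\frac{\sqrt s}{s+q^2}\,
\frac{\dd s}{\xi+s},\qquad
\Big|\Delta^j\frac1{\xi+s}\Big|=\frac{j!}{(\xi+s)(\xi+s+1)\cdots(\xi+s+j)}.
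\]
Taking $q=0$ and $q=\rho/2$, we obtain
\[
|\Delta^jg_\pm(\xi)|\le\frac{j!\,g_+(\xi)}{(\xi+1)\cdots(\xi+j)}.
\]
Let $\xi=n+n_0\ge n+1$. By \eqref{eq:der}, $B^{j+1}$ maps the range of
$\Pi_{n+j+1}$ into that of $\Pi_n$ with norm at most
$r^{j+1}\sqrt{\xi(\xi+1)\cdots(\xi+j)}$. Different degrees are mapped to
different degrees. Thus, for $0\le t\le1$, the $j$-th term of \eqref{eq:ad} has
norm at most $\frac{\rho r}2(r/\sqrt{n_0})^j$. Together with \eqref{eq:R}, this
gives for $n_0>r^2$
\begin{equation}\label{eq:eps}
\|R_\pm(t)-R_+\|\le\varepsilon:=\frac{\rho r}2
\Big(\frac r{\sqrt{n_0}-r}+\frac\rho{2\sqrt{n_0}}\Big).
\end{equation}
We choose $n_0$ so large that $2e^4\varepsilon\le c_1$. In particular,
$\varepsilon\le1$.

Put $Y_+(t)=e^{t(B+R_+)}e^{-tB}$ and $Y_-(t)=e^{tB}e^{-t(B-R_-)}$. Then
\[
Y_+'=Y_+R_+(t),\qquad Y_-'=R_-(t)Y_-,\qquad Y_\pm(0)=I,\qquad
Z_\beta=Y_+(1)Y_-(1).
\]
Since $\|R_\pm(t)\|\le2$, we have $\|Y_\pm(t)\|\le e^{2t}$. Integrating the
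derivatives of $Y_+(t)e^{(1-t)R_+}$ and $e^{(1-t)R_+}Y_-(t)$ over $[0,1]$, we get
$\|Y_\pm(1)-e^{R_+}\|\le e^2\varepsilon$ from \eqref{eq:eps}. Therefore
\[
\|Z_\beta-e^{2R_+}\|\le2e^4\varepsilon\le c_1 .
\]
The matrix $2R_+$ is nilpotent and has norm at most $\rho r<\pi/2$. By
Lemma~\ref{lem:vn}, $\langle e^{2R_+}w,w\rangle_\gamma\ge2c_1\|w\|_\gamma^2$. The
lower bound follows, and $\|Z_\beta\|\le e^{\pi/2}+c_1\le6$.
\end{proof}

It remains to integrate the local estimate over $D$.

\begin{proof}[Proof of Theorem~\ref{th:coerc}]
At a point $x$, let $w=T_{b(x)}\nabla v(x)$, $\beta=b(x)-\bar b$ and $Z=Z_\beta$.
Then $|\beta|\le r$ and $T_{b(x)}MT_{-b(x)}=\Omega Z\Omega$. By \eqref{eq:local},
\[
A(v,M^{\pm1}v)=\int_D\langle\Omega^{\pm1}w,Z^{\pm1}\Omega^{\pm1}w\rangle_\gamma
\dd m,\qquad
\|v\|_\pm^2=\int_D\|\Omega^{\pm1}w\|_\gamma^2\dd m .
\]
Lemma~\ref{lem:Z} also yields
$\langle g,Z^{-1}g\rangle_\gamma\ge c_1\|Z^{-1}g\|_\gamma^2
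\ge c_1\|g\|_\gamma^2/36$. Hence \eqref{eq:coerc} holds with $c=c_1/36$. Further,
$\|Mv\|_-^2=\int_D\|Z\Omega w\|_\gamma^2\dd m\le36\|v\|_+^2$.

Finally, $\nabla v(x)=T_{-b(x)}w$, so that
$\E\nabla v(x)=\sum_n(-\partial_{b(x)})^n\Pi_nw/n!$. By \eqref{eq:der},
\[
|\E\nabla v(x)|\le\sum_n\frac{\sigma^n}{\sqrt{n!}}\,\|\Pi_nw\|_\gamma
\le C_F\|\Omega^{-1}w\|_\gamma,\qquad
C_F^2=\sum_n\frac{\omega(n)^2\sigma^{2n}}{n!}<\infty.
\]
Thus $\|\E v\|_V\le C_F\|v\|_-$. Since $f$ is deterministic, $F(v)=f(\E v)$,
which completes the proof of \eqref{eq:cont}.
\end{proof}

\section{Convergence and divergence in mean square}\label{sec:conv}

We first apply Theorem~\ref{th:coerc} to general index sets, and then to complete
polynomials. For the latter we also prove a matching lower bound.

\subsection{Convergence for arbitrary index sets}

\begin{lemma}\label{lem:decay}
For every $0<\rho<\pi/(2r)$ there is $C=C(\sigma,r,\rho)$ such that
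\[
W_n(u_\Lambda)\le C\|f\|_{V'}\,e^{-\rho\sqrt n}
\qquad\text{for all $n$ and all index sets $\Lambda$.}
\]
\end{lemma}

\begin{proof}
Testing \eqref{eq:gal} with $Mu_\Lambda$ gives
\[
c\,\|u_\Lambda\|_+^2\le A(u_\Lambda,Mu_\Lambda)=F(Mu_\Lambda)
\le6C_F\|f\|_{V'}\|u_\Lambda\|_+ .
\]
Hence $W_n(u_\Lambda)\le C\|f\|_{V'}/\omega(n)$. The logarithmic term in
\eqref{eq:omega} is absorbed by constructing $\omega$ from a slightly larger
value of $\rho$.
\end{proof}

\begin{theorem}\label{th:main}
Let $\sigma r<\pi/2$ and $0<\theta<1-2\sigma r/\pi$. There is a constant $C$,
depending only on $\sigma$, $r$ and $\theta$, such that for every index set
$\Lambda$
\begin{equation}\label{eq:main}
\|u-u_\Lambda\|_0\le C\,\|f\|_{V'}^{1-\theta}
\Big(\min_{v\in V\otimes P_\Lambda}\|u-v\|_A\Big)^\theta .
\end{equation}
In particular, $u_{\Lambda_j}\to u$ in mean square for every exhausting sequence.
\end{theorem}

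\begin{proof}
Choose $\rho<\pi/(2r)$ with $(1-\theta)\rho>\sigma$. Let $\Lambda_j$ be an
exhausting sequence, and put $e_j=u_{\Lambda_j}-u_\Lambda$. By \eqref{eq:Wn},
$W_n(e_j)\le\|e_j\|_A$. By Lemma~\ref{lem:decay},
$W_n(e_j)\le C\|f\|_{V'}e^{-\rho\sqrt n}$. We raise these bounds to the powers
$\theta$ and $1-\theta$, and insert their product into \eqref{eq:Wn}:
\[
\|e_j\|_0\le C\,\|f\|_{V'}^{1-\theta}\,\|e_j\|_A^\theta
\sum_ne^{(\sigma-(1-\theta)\rho)\sqrt n}.
\]
The series converges. By \eqref{eq:energyconv}, $e_j\to u-u_\Lambda$ in the energy
norm. Along a subsequence the gradients then converge almost everywhere in
$(x,y)$, and Fatou's lemma gives \eqref{eq:main}.
\end{proof}

\begin{remark}
The constant in \eqref{eq:main} does not depend on $V$. Let $u$ be the solution
in $H^1_0(D)$, and let $u^h$ and $u^h_\Lambda$ be the solutions of \eqref{eq:pde}
and \eqref{eq:gal} in a finite-element space. Galerkin orthogonality gives
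$\|u^h-u^h_\Lambda\|_A\le\|u-u^h_\Lambda\|_A$, and hence
\[
\|u-u^h_\Lambda\|_0\le\|u-u^h\|_0
+C\|f\|_{V'}^{1-\theta}\|u-u^h_\Lambda\|_A^\theta .
\]
The mesh and the index set can therefore be refined independently.
\end{remark}

\subsection{Rates for complete polynomials}

For $K<\infty$ we describe the behavior of $u_p$ by the exponent
\[
\lambda=\limsup_{p\to\infty}\frac{\log\|u-u_p\|_0}{\sqrt p}.
\]
The next result places no restriction on $\sigma r$.

\begin{theorem}\label{th:rate}
For every $0<\rho<\pi/(2r)$ there is $C=C(\sigma,r,\rho)$, independent of $K$,
such that
\begin{equation}\label{eq:rate}
\|u-u_p\|_A\le C\|f\|_{V'}\,e^{-\rho\sqrt p}\qquad\text{for all }p.
\end{equation}
Moreover, $\lambda\le\sigma-\pi/(2r)$.
\end{theorem}

\begin{proof}
The increment $d_p=u_p-u_{p-1}$ is $A$-orthogonal to $V\otimes P_{p-1}$. The
operator $M^{-1}-\omega(p)^{-2}I$ maps $P_p$ into $P_{p-1}$. Hence
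\eqref{eq:coerc} gives
\[
c\,\|d_p\|_-^2\le A(d_p,M^{-1}d_p)=\omega(p)^{-2}\|d_p\|_A^2 .
\]
On the other hand,
$\|d_p\|_A^2=A(u_p,d_p)=F(d_p)\le C_F\|f\|_{V'}\|d_p\|_-$. It follows that
$\|d_p\|_A\le C\|f\|_{V'}/\omega(p)$. By \eqref{eq:energyconv} we have
$\|u-u_p\|_A^2=\sum_{q>p}\|d_q\|_A^2$. This proves \eqref{eq:rate}, again by
constructing $\omega$ from a slightly larger $\rho$.

If $\sigma r<\pi/2$, the bound on $\lambda$ follows from \eqref{eq:main} and
\eqref{eq:rate} by letting $\theta$ and $\rho$ tend to their upper limits. If
$\sigma r\ge\pi/2$, then $\sigma>\rho$, and \eqref{eq:equiv} gives
\[
\|u-u_p\|_0\le\|u-u_0\|_0+\sum_{q=1}^pe^{\sigma\sqrt q}\|d_q\|_A
\le\|u-u_0\|_0+C\|f\|_{V'}\,p\,e^{(\sigma-\rho)\sqrt p}.
\]
We conclude by letting $\rho\to\pi/(2r)$.
\end{proof}

\subsection{Divergence above the threshold}

\begin{theorem}\label{th:div}
Let $0<r\le\sigma$ and $\eta>0$. There is a problem satisfying
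Assumption~\ref{ass}, with $D$ a rectangle, $V=H_0^1(D)$, $K=2$, $a_0=1$, and
with $b$ and $f$ constant on each of three layers, for which
\[
\lambda\ge\sigma-\frac\pi{2r}-\eta .
\]
If the right-hand side is positive, the variance of $\ell(u_p)$ is unbounded in
$p$ for a fixed functional $\ell\in V'$.
\end{theorem}

Fix $0<\delta<r$, and put $\alpha=\sigma-\delta$ and $s=r-\delta$. For $L>0$, let
$D=(0,3L)\times(0,\pi)$, with layers $D_i=((i-1)L,iL)\times(0,\pi)$. On $D_1$,
$D_2$ and $D_3$, let the coefficient be
\[
a_1=e^{(\alpha-2s)y_1},\qquad a_2=e^{\alpha y_1},\qquad
a_3=e^{\alpha y_1+\delta y_2},
\]
respectively. Since $0<s\le\alpha$, condition \eqref{eq:ass} holds with
$\bar b=(\alpha-s,0)$. The load is $f(v)=\int_{D_1}v\dd x$. Define
\[
\ell_j(v)=\frac2\pi\int_0^\pi v(jL,x_2)\sin x_2\dd x_2,\qquad j=1,2.
\]
For a complex parameter $t$, we look for $v_p^t,z_p^t\in P_p$ such that
\begin{equation}\label{eq:sys}
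\E\big[\big((a_1+a_2)v_p^t-t\,a_2z_p^t\big)g\big]=\E g,\qquad
\E\big[\big((a_2+a_3)z_p^t-a_2v_p^t\big)g\big]=0\qquad\text{for all }g\in P_p .
\end{equation}

The proof of Theorem~\ref{th:div} has three steps. We reduce the problem to
\eqref{eq:sys}, analyze the case $t=0$, and pass from $t=0$ to some $t>0$.

\begin{lemma}\label{lem:reduce}
For $|t|<1$, system \eqref{eq:sys} has a unique solution, and the solution is
holomorphic in $t$. For $|t|\le1/2$ it satisfies
$\|z_p^t\|_\gamma\le Ce^{\alpha\sqrt p}$, with $C$ independent of $p$ and $t$.
For $t=1/\cosh^2L$, we have $\ell_2(u_p)=\kappa z_p^t$, with $\kappa>0$
independent of $p$.
\end{lemma}

\begin{proof}
We drop the indices of $v_p^t$ and $z_p^t$. The second equation with $g=\bar z$
gives $\E[a_2|z|^2]\le\E[a_2|v|^2]$. The first with $g=\bar v$ then gives
\[
(1-|t|)\,\E[a_2|v|^2]\le|\E v|\le(\E a_2^{-1})^{1/2}\,(\E[a_2|v|^2])^{1/2}.
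\]
The same estimates show that the homogeneous system has only the trivial
solution. Unique solvability and holomorphy follow. The bound on $\|z\|_\gamma$
follows from \eqref{eq:shift}, as in \eqref{eq:equiv}.

For $j=1,2$, let
$\varphi_j(x)=\sinh\big(\max\{L-|x_1-jL|,0\}\big)\sin x_2/\sinh L$. Then
$\ell_i(\varphi_j)=\delta_{ij}$, so that
$V=\operatorname{span}\{\varphi_1,\varphi_2\}\oplus(\ker\ell_1\cap\ker\ell_2)$.
Each $\varphi_j$ is harmonic in each layer, and its one-sided normal derivatives
on the interfaces are multiples of $\sin x_2$. By Green's formula, the two
summands of $V$ are orthogonal with respect to
$\int_{D_i}\nabla v\cdot\nabla w\dd x$ for every $i$. Thus \eqref{eq:gal}
decouples. On $\operatorname{span}\{\varphi_1,\varphi_2\}$, Green's formula gives
the stiffness matrix
\[
\frac\pi2\coth L
\begin{pmatrix}a_1+a_2&-a_2/\cosh L\\-a_2/\cosh L&a_2+a_3\end{pmatrix}.
\]
The load satisfies $f(\varphi_1)>0$ and $f(\varphi_2)=0$. Therefore
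$(\ell_1(u_p),\ell_2(u_p)\cosh L)$ is a positive multiple of the solution of
\eqref{eq:sys} with $t=1/\cosh^2L$, and the factor does not depend on $p$.
\end{proof}

We now study the function
\[
\lambda(t)=\limsup_{p\to\infty}\frac{\log\|z_p^t-z_{p-1}^t\|_\gamma}{\sqrt p}.
\]
The next proof uses the fact that the complete polynomials split into
one-variable blocks of different lengths; compare \cite[Section~4.3]{KP20}.

\begin{lemma}\label{lem:zero}
It holds that $\lambda(0)\ge\alpha-\pi/(2s)-\delta$.
\end{lemma}

\begin{proof}
Let $t=0$, and omit the superscript. The polynomial $v_p$ depends only on $y_1$.
It is the Galerkin solution of Example~\ref{ex:scalar} with the exponents
$\alpha-2s$ and $\alpha$. Let $v=1/(a_1+a_2)$ be the exact solution. By
\eqref{eq:rate},
\begin{equation}\label{eq:vp}
\|T_\alpha(v-v_p)\|_\gamma\le C_\rho\,e^{-\rho\sqrt p}
\qquad\text{for every }\rho<\pi/(2s).
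\end{equation}

\emph{Step 1: the coefficients in the first variable.}
Let $c_n=\langle T_\alpha v,h_n\rangle_\gamma$. We claim that
\begin{equation}\label{eq:cn}
\limsup_{n\to\infty}\;n^{-1/2}\log|c_n|\ge-\pi/(2s);
\end{equation}
the argument is classical, cf.\ \cite{Hil40}. If \eqref{eq:cn} fails, then
\eqref{eq:shift} shows that $\sum_nc_nh_n(\cdot+i\tau)$ converges in
$L^2(\gamma)$, uniformly for $|\tau|\le\tau_0$, with some $\tau_0>\pi/(2s)$. The
series then converges in $L^2_{\rm loc}$ of the strip
$|\operatorname{Im}y_1|<\tau_0$, and its sum is a holomorphic extension of
$T_\alpha v$. This is impossible, since $v$ has a pole at $i\pi/(2s)$.

\emph{Step 2: the coefficients in the second variable.}
Let $\psi_k$ be the orthonormal polynomials for the measure
$(1+e^{\delta y_2})\dd\gamma$. Let $\mu_k$ be the coefficients of
$\mu(y_2)=1/(1+e^{\delta y_2})$ in this basis, and let
$E_k^2=\sum_{j>k}\mu_j^2$. Then $E_k$ is the energy error in
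Example~\ref{ex:scalar} with the exponents $0$ and $\delta$. By \eqref{eq:rate},
$E_k\le e^{-(\pi/\delta-o(1))\sqrt k}$.

The weight is at least one, so $E_k\ge|\langle\mu,h_n\rangle_\gamma|$ for all
$n>k$. We use the formulas
\[
\mu(y_2)=\frac12-\frac1\delta\int_0^\infty
\frac{\sin(\xi y_2)}{\sinh(\pi\xi/\delta)}\dd\xi,\qquad
\E[e^{i\xi y_2}h_n(y_2)]=\frac{(i\xi)^ne^{-\xi^2/2}}{\sqrt{n!}}.
\]
For odd $n$ they give
\[
|\langle\mu,h_n\rangle_\gamma|=\frac1{\delta\sqrt{n!}}\int_0^\infty
\frac{\xi^ne^{-\xi^2/2}}{\sinh(\pi\xi/\delta)}\dd\xi
\ge e^{-(\pi/\delta+o(1))\sqrt n}.
\]
Here we restricted the integral to $[\sqrt n,\sqrt n+1]$, where
$\xi^ne^{-\xi^2/2}\ge e^{-1}(n/e)^{n/2}$, and applied Stirling's formula. Hence
$E_k=e^{-(\pi/\delta+o(1))\sqrt k}$. In particular, $E_{2k}\le E_k/2$ for large
$k$. Therefore, for all large $j$,
\begin{equation}\label{eq:muk}
|\mu_k|\ge e^{-2\pi\sqrt j/\delta}\qquad\text{for some }k\in(j,2j].
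\end{equation}

\emph{Step 3: the increments.}
By \eqref{eq:sys}, $z_p$ is the orthogonal projection of $\mu(y_2)v_p(y_1)$ onto
$P_p$ with respect to the weight $a_2+a_3=e^{\alpha y_1}(1+e^{\delta y_2})$. The
products $h_n(y_1-\alpha)\psi_k(y_2)$ with $n+k\le p$ form an orthogonal basis
for this weight. Thus
\[
z_p=\sum_{k=0}^p\mu_k\,\psi_k(y_2)\,(Q_{p-k}v_p)(y_1),\qquad
Q_n=T_{-\alpha}(\Pi_0+\dots+\Pi_n)T_\alpha .
\]
For $k<p$ and $n=p-k$, the coefficient of $\psi_k$ in $z_p-z_{p-1}$ is
$\mu_k\big(c_nT_{-\alpha}h_n+q\big)$, where
\[
q=Q_n(v_p-v)-Q_{n-1}(v_{p-1}-v).
\]
By \eqref{eq:shift} and \eqref{eq:vp},
$\|q\|_\gamma\le C_\rho e^{\alpha\sqrt n-\rho\sqrt p}$. Taylor's formula gives
\[
\|T_{-\alpha}h_n\|_\gamma^2=\sum_{i=0}^n\binom ni\frac{\alpha^{2i}}{i!}
\ge e^{(2\alpha-o(1))\sqrt n},
\]
where the inequality follows from the term $i=\lfloor\alpha\sqrt n\rfloor$ and
Stirling's formula. Every $g\in P_p$ satisfies
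$\E[(1+e^{\delta y_2})g^2]\le Ce^{2\delta\sqrt p}\|g\|_\gamma^2$ by
\eqref{eq:shift}. The $\psi_k$ are orthonormal for this weight, and so
\begin{equation}\label{eq:low}
C\,\|z_p-z_{p-1}\|_\gamma\ge e^{-\delta\sqrt p}\,|\mu_k|\,e^{\alpha\sqrt n}
\Big(|c_n|\,e^{-o(\sqrt n)}-C_\rho e^{-\rho\sqrt p}\Big).
\end{equation}

Fix $0<\vartheta<1$, and choose $\rho<\pi/(2s)$ with
$\rho\sqrt{1+\vartheta^2}>\pi/(2s)$. Let $n\to\infty$ along a sequence realizing
the upper limit in \eqref{eq:cn}. For each $n$, take $k$ from \eqref{eq:muk} with
$j=\lceil\vartheta^2n\rceil$, and put $p=n+k$. Then
\[
(1+\vartheta^2)\,n\le p\le(1+2\vartheta^2)\,n+2 .
\]
The second term in the parentheses in \eqref{eq:low} is now negligible compared
with the first. We obtain
\[
\log\|z_p-z_{p-1}\|_\gamma\ge
\Big(\alpha-\frac\pi{2s}-\frac{2\pi\vartheta}\delta-o(1)\Big)\sqrt n
-\delta\sqrt p .
\]
Divide by $\sqrt p$, let $n\to\infty$, and then let $\vartheta\to0$.
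\end{proof}

\begin{lemma}\label{lem:transfer}
It holds that $\sup_{0<t\le1/2}\lambda(t)\ge\lambda(0)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reduce}, the functions
$S_p(t)=p^{-1/2}\log\|z_p^t-z_{p-1}^t\|_\gamma$ are subharmonic, or identically
$-\infty$, for $|t|<1$. For $|t|\le1/2$ they are bounded from above by a constant
$C_0$ independent of $p$. For $0<\tau<1/2$, let $\nu_\tau$ be the harmonic measure
at the origin of the disc $|t|<1/2$ slit along $[\tau,1/2]$. The slit has mass
\[
m_\tau=\frac2\pi\arcsin\frac{1-2\tau}{1+2\tau};
\]
see \cite[Chapter~3]{Ahl73}. Subharmonicity gives
$S_p(0)\le\int S_p\dd\nu_\tau$. By the reverse Fatou lemma,
\[
\lambda(0)\le\int\lambda(t)\dd\nu_\tau(t)
\le m_\tau\sup_{0<t\le1/2}\lambda(t)+(1-m_\tau)\,C_0 .
\]
Since $m_\tau\to1$ as $\tau\to0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:div}]
By Lemmas~\ref{lem:zero} and~\ref{lem:transfer}, there is $t\in(0,1/2]$ with
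\[
\lambda(t)\ge\alpha-\frac\pi{2s}-2\delta=\sigma-3\delta-\frac\pi{2(r-\delta)}.
\]
For small $\delta$, this is at least $\sigma-\pi/(2r)-\eta$. Choose $L$ with
$t=1/\cosh^2L$. By Lemma~\ref{lem:reduce},
\[
\|z_p^t-z_{p-1}^t\|_\gamma\le C\|u_p-u_{p-1}\|_0
\le C\big(\|u-u_p\|_0+\|u-u_{p-1}\|_0\big),
\]
so that $\lambda\ge\lambda(t)$. If $\lambda(t)>0$, then $\|\ell_2(u_p)\|_\gamma$
is unbounded. The means $\E\ell_2(u_p)$ are bounded, because
$\|\E u_p\|_V\le C_F\|u_p\|_-\le C_F\|u\|_A$ by the proof of
Theorem~\ref{th:coerc}. Hence the variances are unbounded.
\end{proof}

\begin{corollary}\label{cor:sharp}
The supremum of $\lambda$ over all problems with $K<\infty$ that satisfy
Assumption~\ref{ass} equals $\sigma-\pi/(2r)$. Estimate \eqref{eq:main} fails for
every positive $\theta>1-2\sigma r/\pi$. If only the bound $\sigma^2$ on the
variance of $\log a$ is given, the method always converges in mean square for
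$\sigma^2<\pi/2$, and it can diverge for every $\sigma^2>\pi/2$.
\end{corollary}

\begin{proof}
The first statement combines Theorems~\ref{th:rate} and~\ref{th:div}. If
\eqref{eq:main} holds with some $\theta>0$, then \eqref{eq:rate} gives
$\lambda\le-\theta\pi/(2r)$ for all problems. The first statement then forces
$\theta\le1-2\sigma r/\pi$. The last statement is the case $r=\sigma$ of
Theorems~\ref{th:main} and~\ref{th:div}.
\end{proof}

\subsection{Truncation of the Galerkin solution}

The divergence is confined to the coefficients of high degree. Let
$\Pi_{\le n}=\Pi_0+\dots+\Pi_n$.

\begin{lemma}\label{lem:trunc}
For all $\sigma$, all $n$ and all index sets,
\[
\|u-\Pi_{\le n}u_\Lambda\|_0\le\|u-\Pi_{\le n}u\|_0
+e^{\sigma^2/4+\sigma\sqrt n}\,\|u-u_\Lambda\|_A .
\]
\end{lemma}

\begin{proof}
Let $q\in V\otimes\PP$ have total degree at most $n$. We use the Cauchy--Schwarz
inequality, and then \eqref{eq:equiv} for the field $-b$:
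\begin{align*}
\E\int_Da_0\nabla(u-u_\Lambda)\cdot\nabla q\dd x
&\le\|u-u_\Lambda\|_A\Big(\E\int_Da_0e^{-b\cdot y}|\nabla q|^2\dd x\Big)^{1/2}\\
&\le e^{\sigma^2/4+\sigma\sqrt n}\,\|u-u_\Lambda\|_A\,\|q\|_0 .
\end{align*}
The supremum over $q$ bounds $\|\Pi_{\le n}(u-u_\Lambda)\|_0$.
\end{proof}

Together with \eqref{eq:rate}, this gives a remedy that leaves the linear system
unchanged.

\begin{corollary}
Let $K<\infty$, $0<\vartheta<\pi/(2\sigma r)$ and
$n(p)=\lfloor\vartheta^2p\rfloor$. Then $\Pi_{\le n(p)}u_p\to u$ in mean square,
whatever the value of $\sigma r$.
\end{corollary}

\subsection{Illustrative examples}

Suppose that $\log a$ has constant variance $\sigma^2$, and that the correlation
between any two points of $D$ is at least $\varrho\in[0,1)$. The vectors $b(x)$
then form a set of diameter at most $\sigma\sqrt{2(1-\varrho)}$. By Jung's
theorem, we may take $r=\sigma\sqrt{1-\varrho}$. Convergence is thus guaranteed
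if $\sigma^2\sqrt{1-\varrho}<\pi/2$.

Table~\ref{tab} evaluates our bounds for five settings; its entries come from the
formulas above and not from simulations. The last row shows that a large variance
is harmless if the field is strongly correlated. In the fourth row, the energy
error still decays, but the mean-square error of a problem with these values of
$\sigma$ and $r$ may grow. Keeping only the degrees up to $0.15p$ is then enough
for convergence.

\begin{table}[ht]
\centering
\caption{The limiting exponent in \eqref{eq:main}, and the factors of $\sqrt p$
in the bounds for the logarithms of the energy and the mean-square errors.}
\label{tab}
\smallskip
\begin{tabular}{cc|c|ccc}
$\sigma^2$ & $\varrho$ & $r$ & $1-2\sigma r/\pi$ & $-\pi/(2r)$
& $\sigma-\pi/(2r)$\\\hline
0.25 & 0    & 0.50 & 0.84 & $-3.14$ & $-2.64$\\
1    & 0    & 1.00 & 0.36 & $-1.57$ & $-0.57$\\
1.5  & 0    & 1.22 & 0.05 & $-1.28$ & $-0.06$\\
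4    & 0    & 2.00 & --   & $-0.79$ & $+1.21$\\
4    & 0.91 & 0.60 & 0.24 & $-2.62$ & $-0.62$
\end{tabular}
\end{table}

\section{Conclusion}

We showed that the standard stochastic Galerkin method for lognormal diffusion
converges in mean square when $\sigma r<\pi/2$, and that it can diverge when
$\sigma r>\pi/2$. Below the threshold, the error is bounded by a power of the
best energy error, with an optimal limiting exponent. The constants depend
neither on the index set, nor on the spatial discretization, nor on the number of
random variables. This uniformity comes from the local splitting, which reduces
the analysis to the single family of matrices $Z_\beta$.

The threshold is sharp over the class of problems described by $\sigma$ and $r$.
We do not claim that every problem above it diverges, and the width $L$ in
Theorem~\ref{th:div} is obtained by an existence argument. The borderline case
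$\sigma r=\pi/2$ is not decided here.

\begin{thebibliography}{99}

\bibitem{Ahl73} L.~V. Ahlfors, \emph{Conformal Invariants: Topics in Geometric
Function Theory}, McGraw-Hill, New York, 1973.

\bibitem{BTZ04} I.~Babu\v{s}ka, R.~Tempone, and G.~E. Zouraris, \emph{Galerkin
finite element approximations of stochastic elliptic partial differential
equations}, SIAM J. Numer. Anal., 42 (2004), pp.~800--825.

\bibitem{BCDM17} M.~Bachmayr, A.~Cohen, R.~DeVore, and G.~Migliorati,
\emph{Sparse polynomial approximation of parametric elliptic PDEs. Part II:
Lognormal coefficients}, ESAIM Math. Model. Numer. Anal., 51 (2017),
pp.~341--363.

\bibitem{CT73} J.~M. Combes and L.~Thomas, \emph{Asymptotic behaviour of
eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys., 34
(1973), pp.~251--270.

\bibitem{EH23} M.~Eigel and N.~Hegemann, \emph{On the convergence of adaptive
Galerkin FEM for parametric PDEs with lognormal coefficients},
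arXiv:2302.02839, 2023.

\bibitem{EMPS20} M.~Eigel, M.~Marschall, M.~Pfeffer, and R.~Schneider,
\emph{Adaptive stochastic Galerkin FEM for lognormal coefficients in hierarchical
tensor representations}, Numer. Math., 145 (2020), pp.~655--692.

\bibitem{GaS09} J.~Galvis and M.~Sarkis, \emph{Approximating infinity-dimensional
stochastic Darcy's equations without uniform ellipticity}, SIAM J. Numer. Anal.,
47 (2009), pp.~3624--3651.

\bibitem{GS91} R.~G. Ghanem and P.~D. Spanos, \emph{Stochastic Finite Elements: A
Spectral Approach}, Springer, New York, 1991.

\bibitem{Git10} C.~J. Gittelson, \emph{Stochastic Galerkin discretization of the
log-normal isotropic diffusion problem}, Math. Models Methods Appl. Sci., 20
(2010), pp.~237--263.

\bibitem{Hil40} E.~Hille, \emph{Contributions to the theory of Hermitian series.
II. The representation problem}, Trans. Amer. Math. Soc., 47 (1940), pp.~80--94.

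\bibitem{HS14} V.~H. Hoang and C.~Schwab, \emph{$N$-term Wiener chaos
approximation rates for elliptic PDEs with lognormal Gaussian random inputs},
Math. Models Methods Appl. Sci., 24 (2014), pp.~797--826.

\bibitem{KP20} M.~Kub\'inov\'a and I.~Pultarov\'a, \emph{Block preconditioning of
stochastic Galerkin problems: New two-sided guaranteed spectral bounds}, SIAM/ASA
J. Uncertain. Quantif., 8 (2020), pp.~88--113; arXiv:1904.13110.

\bibitem{MK05} H.~G. Matthies and A.~Keese, \emph{Galerkin methods for linear and
nonlinear elliptic stochastic partial differential equations}, Comput. Methods
Appl. Mech. Engrg., 194 (2005), pp.~1295--1331.

\bibitem{MS13} A.~Mugler and H.-J. Starkloff, \emph{On the convergence of the
stochastic Galerkin method for random elliptic partial differential equations},
ESAIM Math. Model. Numer. Anal., 47 (2013), pp.~1237--1263.

\bibitem{vN51} J.~von Neumann, \emph{Eine Spektraltheorie f\"ur allgemeine
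Operatoren eines unit\"aren Raumes}, Math. Nachr., 4 (1951), pp.~258--281.

\bibitem{PU10} C.~E. Powell and E.~Ullmann, \emph{Preconditioning stochastic
Galerkin saddle point systems}, SIAM J. Matrix Anal. Appl., 31 (2010),
pp.~2813--2840.

\end{thebibliography}

\end{document}
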